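# Exact solution of Smoluchowski equation for reorientations in asymmetric Maier-Saupe potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-inertial rotational diffusion equation is solved exactly for the Maier-Saupe potential with an arbitrary dc bias field, barrier width parameter and initial orientation. The known solution via the confluent Heun's function requires zero bias and an axially symmetric distribution. We show that the characteristic equation is an elementary relation between two values of a single function, for which we give a convergent series. Below the critical bias this function is the Borel sum of an explicit perturbation series in the inverse barrier height, and the Borel integral converges for any barrier height. At high barriers the longitudinal eigenvalues form three ladders, whose excited levels can meet only three at a time. We calculate the splitting of these triplets. Its activation energy is one half of the lower barrier.

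## 1. Introduction

Orientational relaxation in liquid crystals, macromolecules and single-domain ferromagnetic particles is described in the overdamped limit by the rotational Smoluchowski equation (SE), known in magnetism as Brown's equation [1–3]. The standard potential of mean torque is the Maier-Saupe one. With a dc field along the symmetry axis and the barrier width term of [4, 5] it reads

$$\beta V(\psi)=\sigma\sin^2\psi-\xi\cos\psi-2c\ln\sin\psi,\qquad \beta=1/(k_BT),\quad \sigma>0,\quad c\ge0 .\tag{1}$$

The most general treatment is that of Coffey, Kalmykov, Déjardin and their coauthors (CKD) [2, 3], who expand the distribution function in spherical harmonics and solve the resulting hierarchy by matrix methods. It gives the spectrum of the biased problem numerically [6]. Analytical formulas concern mainly the smallest non-zero eigenvalue and integral relaxation times [1, 3, 7, 8].

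Sitnitsky [4, 5] took a complementary route. For $\xi=0$ and a distribution independent of the azimuthal angle, the variable $\cos^2\psi$ reduces SE to the confluent Heun's equation. The bias destroys this reduction, and [5] leaves the asymmetric case open apart from a perturbation scheme for small $\xi$.

The aim of the present article is to remove both restrictions and to obtain the spectrum analytically. We put $h=\xi/(2\sigma)$. For $c=0$ the potential has two wells exactly when $|h|<1$. The results are as follows.

1. For all $\sigma,\xi,c$ and all azimuthal numbers $m$ we obtain the characteristic equation (13) and the distribution function (16). The equation involves one function $X$, taken at $h$ and at $-h$.
2. For $c=m=0$, $|h|<1$ and any barrier height, the $n$-th eigenvalue is the unique root of the phase condition (18).
3. For $|h|<1$ and any barrier height, $X$ is the Borel sum (26) of a series generated by a rational recursion.
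4. For $m=0$, $|h|<1$ and high barriers we find every eigenvalue of fixed index to all orders in $1/\sigma$, and the exponentially small splitting (35) of the triplets.

Exact quantization conditions built from Borel sums go back to Voros [9] and to Delabaere, Dillinger and Pham [10]. Jentschura and Zinn-Justin [11] conjectured one for a quartic Fokker-Planck Hamiltonian. These conditions use a perturbative series and a separate tunnelling series. The idea that perturbation theory alone fixes the levels of a double well is found in Caliceti, Grecchi and Maioli [12] and in Dunne and Ünsal [13]. General summability theorems for WKB solutions [14] and recent work on confluent Heun's equations [15] are also related. Our phase condition is of Milne's type [16]. To our knowledge no exact condition of this kind has been given for the biased potential (1). Our derivation uses only classical facts on differential equations and Watson's theorem.

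Sec. 2 states the problem and Sec. 3 constructs $X$. The spectrum and the distribution function are obtained in Secs. 4 and 5. The perturbation series is summed in Sec. 6 and applied to high barriers in Sec. 7. Sec. 8 contains the discussion.

## 2. Smoluchowski equation

On the unit sphere SE is

$$2\tau\,\partial_tf=\nabla\cdot(\nabla f+\beta f\nabla V),\tag{2}$$

where $\tau$ is the free diffusion time. We normalize $\int f\,d\Omega=4\pi$ and start from the orientation $(\psi_0,\varphi_0)$. We denote

$$x=\cos\psi,\quad p=1-x^2,\quad \epsilon=\frac1{2\sigma},\quad \zeta=\frac{(x+h)^2}{2},\quad w=p^ce^{\zeta/\epsilon},\quad P=pw .\tag{3}$$

Thus $w$ is proportional to the Boltzmann factor. The substitution $f=w\,y(x)\,e^{im\varphi-\lambda t}$ gives

$$(Py')'+w\left(\Lambda-\frac{m^2}{p}\right)y=0,\qquad \Lambda=2\lambda\tau=\frac{\mu}{\epsilon},\qquad \mu=\frac{\lambda\tau}{\sigma}.\tag{4}$$

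For two solutions, $W(u,v)=P(uv'-u'v)$ is constant. The solutions of finite energy at $x=\pm1$ are

$$y_\pm=(1\mp x)^\rho\,[1+O(1\mp x)],\qquad \rho=\tfrac12\left(\sqrt{c^2+m^2}-c\right),$$

where the bracket is holomorphic near $x=\pm1$. The eigenvalues are the zeros of $W(y_+,y_-)$. By Sturm-Liouville theory they are simple and non-negative, and the eigenfunctions are complete and orthogonal with the weight $w$. (The Boltzmann weight is missing from eq. (24) of [5].)

Below, $C$ denotes positive constants. We take $\Lambda$ real unless stated otherwise. For complex $\Lambda$ a bar means $\bar u(x;\Lambda)=\overline{u(\bar x;\bar\Lambda)}$, so that real and imaginary parts remain analytic in $\Lambda$.

## 3. Solution of Smoluchowski equation

At infinity (4) has two formal solutions, with leading terms $1$ and $x^{-2c-3}e^{-\zeta/\epsilon}$. Each is recessive in two of the four sectors bounded by the rays $\arg x=\pm\pi/4,\pm3\pi/4$. A solution recessive in one sector is unique up to a factor and keeps its expansion in the two adjacent sectors [17]. This defines two solutions:

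- $S$, holomorphic in the upper half-plane and tending to $1$ at infinity there;
- $G$, real on $(1,\infty)$, with $G\to0$ and $|P|G'\to-1$ as $x\to+\infty$.

Both are entire in $\Lambda$. Moreover, every solution has a finite limit at infinity in the sector $|\arg x|<\pi/4$.

We continue $S$ through the interval $(-1,1)$ into the lower half-plane and then to $+\infty$. *We call its limit $X$.*

To calculate $X$ we fix $0<\theta<\pi/2$ and use the contour

$$\mathcal C:\qquad x=-h+\sqrt{2\zeta},\qquad \zeta=\tfrac14(1+h)^2+\varrho\,e^{-i\theta},\qquad-\infty<\varrho<\infty .\tag{5}$$

For $|h|<1$ it comes from infinity in the sector $\pi/4<\arg x<\pi/2$, crosses the real axis between $-h$ and $1$, and leaves in the sector $-\pi/4<\arg x<0$. For $|h|\ge1$ we change a bounded piece so that the only crossing lies in $(-1,1)$. We write $x'\prec x$ for the order on $\mathcal C$. Integrating (4) twice gives

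$$S(x)=1-\int_\infty^xK(x,x')\left[\Lambda-\frac{m^2}{p(x')}\right]S(x')\,dx',\qquad K(x,x')=w(x')\int_{x'}^x\frac{dx''}{P(x'')}.\tag{6}$$

Along $\mathcal C$ the factor $e^{\zeta/\epsilon}$ grows exponentially with $\varrho$, and the other factors are powers. Hence $|K|\le C(1+|x'|)^{-3}$ for $x'\prec x$, and the $n$-th iteration of (6) is bounded by $C^n/n!$. The iterations converge to $S$, and at the far end of $\mathcal C$ they give

$$X=1+\sum_{n\ge1}(-1)^n\int_{x_1\prec x_1'\prec\dots\prec x_n\prec x_n'}\ \prod_{i=1}^n\left[\Lambda-\frac{m^2}{p(x_i)}\right]\frac{w(x_i)}{P(x_i')}\,dx_i\,dx_i' .\tag{7}$$

This series converges for all $\sigma>0$ and all $\xi,c,m,\Lambda$.

## 4. Spectrum of eigenvalues

Let $F$ be the continuation of $e^{i\pi c}G$ to $(-1,1)$ through the upper half-plane. On the upper side of $(1,\infty)$ we have $P=-e^{-i\pi c}|P|$, so $PF'\to1$. Therefore $W(u,F)$ is the limit of a solution $u$ at $+\infty$ when the point $x=1$ is passed from above. By conjugation, $W(u,\bar F)$ is its limit when that point is passed from below. In particular,

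$$W(S,F)=1,\qquad W(S,\bar F)=X.\tag{8}$$

We introduce the fluxes $j=W(\operatorname{Re}S,\operatorname{Im}S)$ and $q=W(\operatorname{Re}F,\operatorname{Im}F)$. The identity

$$W(u_1,u_3)W(u_2,u_4)-W(u_1,u_4)W(u_2,u_3)=W(u_1,u_2)W(u_3,u_4),$$

applied to $S,\bar S,F,\bar F$, gives

$$\delta\equiv|X|^2-1=4jq.\tag{9}$$

Passing above $x=1$ turns $y_+$ into $e^{-i\pi\rho}$ times a real function. Hence $e^{i\pi\rho}W(y_+,F)$ is real. It follows that $Y=\operatorname{Im}(e^{i\pi\rho}F)$ satisfies $W(y_+,Y)=0$, so $Y=\kappa y_+$ with real $\kappa$. If $q\ne0$, then $\kappa\ne0$. By (8),

$$Z\equiv e^{-i\pi\rho}X-e^{i\pi\rho}=-2iW(S,Y).\tag{10}$$

Since $jY=W(Y,\operatorname{Im}S)\operatorname{Re}S-W(Y,\operatorname{Re}S)\operatorname{Im}S$, we obtain $\operatorname{Re}(\bar ZS)=-2jY$.

The other endpoint is treated by reflection. For real $x$ we have $S(-x;-h)=\overline{S(x;h)}$, so $j$ is even in $h$. We mark the values of $X,Z,q,\kappa,\delta$ at $\pm h$ by the subscripts $\pm$. Then

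$$u_+\equiv\operatorname{Re}(\bar Z_+S)=-2j\kappa_+y_+,\qquad u_-\equiv\operatorname{Re}(Z_-S)=-2j\kappa_-y_- .\tag{11}$$

Direct calculation gives $W(u_+,u_-)=-j\operatorname{Im}(Z_+Z_-)$. Thus

$$\operatorname{Im}(Z_+Z_-)=-4j\kappa_+\kappa_-W(y_+,y_-)\tag{12}$$

wherever $j\neq0$. By continuity this holds everywhere, because $j$ is entire and not identically zero, as shown below.

We call $\Lambda$ *exceptional* if $|X_+|=1$ or $|X_-|=1$. From (9) and (12), *every eigenvalue satisfies*

$$\boxed{\ \operatorname{Im}\left[\left(e^{-i\pi\rho}X_+-e^{i\pi\rho}\right)\left(e^{-i\pi\rho}X_--e^{i\pi\rho}\right)\right]=0\ }\tag{13}$$

*and every non-exceptional root of (13) is an eigenvalue.* For $m=0$ this says that the points $1$, $X_+$ and $\bar X_-$ lie on a straight line.

**For each $m$ there are only finitely many exceptional $\Lambda\ge0$.** Since $j$ and $q$ are entire, it suffices to show that they do not vanish for large positive $\Lambda$.

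If $j=0$, then $S$ is a multiple of a real solution and is bounded at both ends of the imaginary axis $x=i\varrho$. On this axis $\phi=\sqrt w\,S$ has Gaussian decay and obeys

$$((1+\varrho^2)\phi_\varrho)_\varrho=(\Lambda+U)\phi ,$$

where $U$ is continuous, independent of $\Lambda$, and $U\sim\sigma^2\varrho^4$. Multiplying by $\bar\phi$, integrating and taking the real part, we find $\Lambda\le-\min\operatorname{Re}U$.

For $x>1$, (4) reads $(|P|G')'=|w|(\Lambda+m^2/|p|)G$. For $\Lambda\ge0$ this implies $G>0$ and $|P|G'\le-1$. We put $z=\Lambda(x-1)/2$ and rescale $G$ to equal $1$ at $z=1$. Then $0<G\le1$ for $z\ge1$. As $\Lambda\to\infty$, every limit of $G$ is a solution of

$$z^{-c}(z^{c+1}G_z)_z=(1+m^2/4z)\,G$$

that is bounded for $z\ge1$. It is therefore a non-zero multiple of $z^{-c/2}K_{\sqrt{c^2+m^2}}(2\sqrt z)$. At $\arg z=\pi$ this is a Hankel function times a power, and its real and imaginary parts are independent. Hence $q\ne0$ for large $\Lambda$.

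**For $c=m=0$ and $|h|<1$ no positive $\Lambda$ is exceptional.** On the ray $x=-h+i\varrho$ we have $w=e^{-\sigma\varrho^2}$ and $(PS_\varrho)_\varrho=\Lambda wS$. Multiplication by $\bar S$ and integration give

$$j=\int_0^\infty\left[\Lambda|S|^2+(1-h^2+\varrho^2)|S_\varrho|^2\right]e^{-\sigma\varrho^2}d\varrho .\tag{14}$$

Next, $b_0\equiv W(y_+,F)=-\lim_{x\downarrow1}|P|G'\ge1$. Near $x=1$, $G$ equals $-b_0\,y_+\ln(x-1)/(2w(1))$ plus a real holomorphic function. Hence $\operatorname{Im}F=-\pi b_0y_+/(2w(1))$ and $q=\pi b_0^2/(2w(1))$. Thus $j/\Lambda>0$ and $q_\pm>0$ for all $\Lambda\ge0$, with $j/\Lambda$ understood as a limit at zero.

## 5. Probability distribution function

Let $x_<$ and $x_>$ be the smaller and the larger of $x$ and $x_0=\cos\psi_0$. The Green function of (4) is $y_-(x_<)y_+(x_>)/W(y_+,y_-)$. By (11) it equals

$$g_m=-\frac{\operatorname{Re}[Z_-S(x_<)]\ \operatorname{Re}[\bar Z_+S(x_>)]}{j\,\operatorname{Im}(Z_+Z_-)} .\tag{15}$$

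This is an identity of meromorphic functions for all parameters. Its poles are exactly the eigenvalues $\Lambda_{mn}=2\tau\lambda_{mn}$, so it also decides the exceptional cases. The eigenfunction expansion of the solution of (2) becomes

$$f=-2w(x)\sum_{m=-\infty}^\infty e^{im(\varphi-\varphi_0)}\sum_{n=0}^\infty e^{-\lambda_{mn}t}\operatorname*{Res}_{\Lambda=\Lambda_{mn}}g_m .\tag{16}$$

We put $\chi_\pm=\arg Z_\pm$ and $\chi=\chi_++\chi_-$. At a non-exceptional eigenvalue $\sin\chi=0$ and $e^{i\chi_-}=e^{-i\chi_+}\cos\chi$. Therefore

$$-\operatorname{Res}g_m=\frac{v(x)v(x_0)}{j\,d\chi/d\Lambda},\qquad v=\operatorname{Re}(e^{-i\chi_+}S),\qquad j\frac{d\chi}{d\Lambda}=\int_{-1}^1wv^2dx>0 .\tag{17}$$

No normalization integrals have to be calculated.

Formula (17) also numbers the eigenvalues. Let $m=0$, and suppose that $j/\Lambda>0$ and $q_\pm>0$ on an interval $[0,\Lambda_*]$. At $\Lambda=0$ we have $S=X_\pm=1$, and (9) gives $\operatorname{Re}dX_\pm/d\Lambda>0$. We may therefore choose continuous branches of $\chi_\pm$ that start in $(-\pi/2,\pi/2)$.

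The equilibrium mode gives $g_0\sim-(\Lambda\int w\,dx)^{-1}$ as $\Lambda\to0$. Comparison with (15) shows that $\sin\chi(0+)>0$, so $\chi$ starts in $(0,\pi)$. By (17), $\chi$ can cross a multiple of $\pi$ only upwards. Consequently, *the $n$-th non-zero eigenvalue $\lambda_n$ in this interval is the unique root of*

$$\boxed{\ \arg(X_+-1)+\arg(X_--1)=n\pi,\qquad n=1,2,\dots\ }\tag{18}$$

By Sec. 4, *for $c=0$ and $|h|<1$ this holds for every $n$ and every barrier height.*

## 6. Summation of perturbation series

Let $|h|<1$. We now regard $X$ as a function of $\epsilon$ at fixed $\mu$ and $h$. All estimates are uniform for $h$ in compact subsets of $(-1,1)$ and for bounded complex $\mu$.

The Riccati equation for $y'/y$ has the formal solution $\sum\epsilon^ls_l$, where

$$s_0=-\frac{\mu}{p\,(x+h)},\qquad (x+h)s_{l+1}=-s_l'-\sum_{i=0}^ls_is_{l-i}-(c+1)\frac{p'}{p}s_l .\tag{19}$$

For $l=0$ the term $m^2/p^2$ is added to the right-hand side of the recursion. Each $s_l$ is rational, has poles only at $\pm1$ and $-h$, and is $O(x^{-3})$ at infinity. We define

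$$\nu_\pm=\frac{\mu}{2(1\pm h)},\qquad \nu=\nu_++\nu_-=\frac{\mu}{1-h^2},$$

$$\hat\nu(h)=\sum_{l\ge0}\epsilon^l\operatorname*{Res}_{x=1}s_l=\nu_++\epsilon\left[\frac{\nu_+^2-m^2/4}{1+h}+\frac{3\nu_+^2+(2c+1)\nu_+-m^2/4}{(1+h)^2}\right]+\dots\tag{20}$$

**Asymptotic expansion.** We shall use the following comparison three times. Let $y$ solve $(\Pi y')'+\Pi Qy=0$. Let $u=\exp\int_\infty^xs\,dx$ be a trial function with the residual $R=s'+s^2+s\Pi'/\Pi+Q$. If $y/u\to1$ and $\Pi u^2(y/u)'\to0$ at the starting end of the path, then

$$\frac yu(x)=1-\int_\infty^x\tilde K(x,x')R(x')\frac yu(x')\,dx',\qquad \tilde K=\int_{x'}^x\frac{(\Pi u^2)(x')}{(\Pi u^2)(x'')}\,dx'' .\tag{21}$$

Hence $|y/u-1|\le e^I-1$, where $I$ is the integral along the path of a bound for $|\tilde KR|$.

We take $y=S$, $\Pi=P$ and $s=\sum_{l<N}\epsilon^ls_l$. On $\mathcal C$ we have $\tilde K=O(\epsilon)$ and $R=O(\epsilon^{N-1}(1+|x|)^{-4})$, so $I=O(\epsilon^N)$. Closed at infinity, $\mathcal C$ encircles only the pole $x=1$, counterclockwise. Therefore

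$$X\sim\exp[2\pi i\,\hat\nu(h)]\equiv\sum_{l\ge0}X_l\,\epsilon^l\qquad(\epsilon\to+0).\tag{22}$$

**Bound on the remainder.** In (7) we put

$$r_i=\zeta(x_i')-\zeta(x_i),\qquad r^{(i)}=r_1+\dots+r_i,\qquad \eta_i=\zeta(x_i)-r^{(i-1)}.$$

The $r_i$ run independently over the ray $\arg r=-\theta$, and the $\eta_i$ are ordered on the line (5). The $n$-th term of (7) becomes

$$\frac{(-1)^n}{\epsilon^n}\int e^{-r^{(n)}/\epsilon}\,\Phi_n(r)\,d^nr,\qquad \Phi_n(r)=\int_{\eta_1\prec\dots\prec\eta_n}\prod_{i=1}^na(\eta_i+r^{(i-1)})\,b(\eta_i+r^{(i)})\,d\eta_i .\tag{23}$$

Here $a=(\mu-M/p)\,p^c/(x+h)$ and $b=p^{-c-1}/(x+h)$ are regarded as functions of $\zeta$. For the moment $M=\epsilon m^2$ is treated as an independent bounded parameter.

The only singular points of $a$ and $b$ are $\zeta=0$ and $\zeta=(1+h)^2/2$, and the line passes between them. In a strip of some half-width $d$ about the line,

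$$|a(\zeta)b(\zeta')|\le C(1+|\zeta|)^{-2}(1+|\zeta'-\zeta|)^{c+2}.$$

Let $z$ lie within $d/|r^{(n)}|$ of a point $z_0\in[0,1]$. The arguments of $a$ and $b$ in $\Phi_n(zr)$ then stay in the strip, and the points $\eta_i+z_0r^{(i-1)}$ remain ordered. Hence

$$|\Phi_n(zr)|\le\frac{C^n}{n!}\prod_i(1+|r_i|)^{c+2}.\tag{24}$$

This has two consequences. First, the sum of the terms (23) is holomorphic in the whole half-plane $|\arg\epsilon+\theta|<\pi/2$. The sums for different $\theta$ agree on $\epsilon>0$, so $X$ is holomorphic in the unbounded sector $-\pi<\arg\epsilon<\pi/2$.

Second, by Cauchy's inequality in $z$, $\Phi_n(r)$ differs from its Taylor polynomial of degree $N-1$ by at most $(|r^{(n)}|/d)^N$ times the right-hand side of (24). A homogeneous term of degree $l$ contributes a multiple of $\epsilon^l$ to (23).

On a closed subsector of the half-plane we have $\operatorname{Re}(r_i/\epsilon)\ge3k_0|r_i/\epsilon|$ for some $k_0>0$. For $|\epsilon|\le1$ we use

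$$|r^{(n)}|^N\le N!\,(|\epsilon|/k_0)^Ne^{k_0|r^{(n)}/\epsilon|},\qquad (1+|r_i|)^{c+2}\le Ce^{k_0|r_i/\epsilon|}.$$

The remainder of the $n$-th term is then at most $N!\,(C|\epsilon|)^NC^n/n!$. Summation over $n$ gives

$$\Big|X-\sum_{l<N}X_l\epsilon^l\Big|\le C^{N+1}N!\,|\epsilon|^N\tag{25}$$

for small $|\epsilon|$ in every closed subsector of $-\pi<\arg\epsilon<\pi/2$. The bounds are uniform in $|M|\le1$ and the coefficients are holomorphic in $M$. Substituting $M=\epsilon m^2$ and re-expanding therefore preserves the form of (25). The coefficients are those of (22), since an asymptotic expansion is unique.

**Borel sum.** Watson's theorem [18] states that a holomorphic function obeying (25) in a sector of opening greater than $\pi$ is the Borel sum of its expansion along the bisector. Thus $\mathcal B(r)=\sum X_lr^l/l!$ converges near zero and continues analytically to $-\pi/2<\arg r<0$. For small $\epsilon$,

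$$\boxed{\ X=\frac1\epsilon\int_0^{\infty e^{-i\theta}}e^{-r/\epsilon}\,\mathcal B(r)\,dr,\qquad 0<\theta<\pi/2 .\ }\tag{26}$$

The inversion formula is $\mathcal B(r)=(2\pi i)^{-1}\int e^{zr}X|_{\epsilon=1/z}\,dz/z$. Its contour consists of an arc $|z|=z_1$ and two rays on which $\operatorname{Re}(zr)<0$. Since $X$ is holomorphic in the unbounded sector, $z_1>0$ may be taken arbitrarily small. Hence $|\mathcal B(r)|\le C(z_1)e^{z_1|r|}$ on the ray $\arg r=-\theta$.

*The integral (26) therefore converges, and by analyticity equals $X$, for every $\sigma>0$.* The series (20) is thus the only input needed in (13) and (18).

## 7. Higher eigenvalues

Let $m=0$ and $\sigma\to\infty$, with $\mu$ bounded and $h$ in a compact subset of $(-1,1)$. We denote $E_\pm=\sigma(1\pm h)^2$. For $c=0$ these are the two barrier heights. We first calculate the two factors in (9), using the trial function

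$$S_0=(x-1)^{\nu_+}(x+1)^{\nu_-}(x+h)^{-\nu},\qquad S_0'/S_0=s_0 .$$

**The flux $j$.** We apply (21) with $y=S$ and $u=S_0$ on the ray $x=-h+i\sqrt\epsilon\,\varrho$. For $\varrho$ above a fixed constant, $|Pu^2|$ decreases along the ray at a logarithmic rate of at least $|x+h|/(2\epsilon)$. Thus $\tilde K=O(\epsilon/|x'+h|)$, while $R=O(|x'+h|^{-2})$. This gives $S/S_0=1+O(\varrho^{-2})$ uniformly in $\epsilon$.

For fixed $\varrho$ we have $S_0\sim C_1\varrho^{-\nu}$, where $C_1\bar C_1=(1+h)^{2\nu_+}(1-h)^{2\nu_-}\epsilon^{-\nu}$. The functions $S/C_1$ are bounded on a fixed interval of $\varrho$ and solve linear equations with convergent coefficients. Every sequence of them therefore has a subsequence converging on compact sets.

Each limit solves $U''-\varrho U'-\nu U=0$ with $U\sim\varrho^{-\nu}$. So $U=e^{\varrho^2/4}D_{-\nu}(\varrho)$, where $D$ is the parabolic cylinder function. Since $U(0)U'(0)=-\sqrt{\pi/2}/\Gamma(\nu)$, evaluation of $j$ at $x=-h$ yields

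$$j\sim\frac{\sqrt{\pi/2}}{\Gamma(\nu)}\,(1+h)^{2\nu_++c+1}(1-h)^{2\nu_-+c+1}\,\epsilon^{-\nu-1/2}.\tag{27}$$

**The flux $q$.** The current $J=PF'$ obeys $(J'/w)'+\Lambda J/P=0$ and tends to $1$ at $+\infty$. We apply (21) on $x>1$ with $\Pi=1/w$ and $u=1/S_0$, and put $z=(1+h)(x-1)/\epsilon$. For $z$ above a fixed constant, $\tilde K=O(\epsilon)$ and $R=O((x'-1)^{-2})$. Hence $JS_0=1+O(1/z)$.

The limiting equation is $zJ_{zz}-(c+z)J_z-\nu_+J=0$. The same compactness argument gives

$$J/C_2\to\Psi(\nu_+,-c;z),\qquad C_2=2^{-\nu_-}(1+h)^{\nu+\nu_+}\epsilon^{-\nu_+},$$

where $\Psi$ is Tricomi's function. At $\arg z=\pi$ its representation by Kummer's functions [19] gives

$$\operatorname{Im}(\bar\Psi\Psi_z)=\frac{\pi|z|^ce^{z}}{\Gamma(\nu_+)\Gamma(\nu_++c+1)},$$

where integer $c$ is included by continuity. Since $F=-J'/(\Lambda w)$, we have $q=\operatorname{Im}(\bar JJ')/(\Lambda w)$. Thus

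$$q_+\sim\frac{\pi\,C_2^2\,e^{-E_+}}{2\,\Gamma(\nu_++1)\Gamma(\nu_++c+1)}\left(\frac{1+h}{2\epsilon}\right)^c .\tag{28}$$

The limits of the normalized $j$ and $\mu q_+$ are locally uniform for complex $\mu$, and both functions vanish at $\mu=0$. By the maximum principle, (27) and (28) hold with uniform relative error $o(1)$ on $0\le\mu\le\mu_0$, for any fixed $\mu_0$. In particular, (18) applies on this interval for every $c\ge0$. From (9),

$$\delta_\pm\sim\frac{(2\pi)^{3/2}\,(2E_\pm)^{\nu+2\nu_\pm+c+1/2}\,e^{-E_\pm}}{\Gamma(\nu)\,\Gamma(\nu_\pm+1)\,\Gamma(\nu_\pm+c+1)}\left(\frac{1\mp h}{2}\right)^{2\nu_\mp+c+1}.\tag{29}$$

**The three ladders.** We write

$$X_\pm=\sqrt{1+\delta_\pm}\,e^{2\pi i\alpha_\pm},\qquad \gamma_\pm=\frac{\sqrt{1+\delta_\pm}-1}{\sqrt{1+\delta_\pm}+1}\sim\frac{\delta_\pm}4 .$$

By (22), the real functions $\alpha_\pm$ have the expansions $\hat\nu(\pm h)$, which may be differentiated in $\mu$. They vanish at $\mu=0$ and increase, with $d\alpha_\pm/d\mu\to1/(2(1\pm h))$.

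Since $X-1$ is a positive multiple of $e^{i\pi\alpha}(\gamma\cos\pi\alpha+i\sin\pi\alpha)$, the rule (18) takes the exact form

$$\alpha_++\alpha_-+\lfloor\alpha_+\rfloor+\lfloor\alpha_-\rfloor+1-\frac1\pi\sum_\pm\arctan(\gamma_\pm\cot\pi\alpha_\pm)=n .\tag{30}$$

The left-hand side is $\chi/\pi$ and is continuous through integer $\alpha_\pm$. We define three ladders of values of $\mu$ by

$$\alpha_+=k\quad(k\ge0),\qquad\alpha_-=k\quad(k\ge0),\qquad\alpha_++\alpha_-=k\quad(k\ge1).\tag{31}$$

Let $\gamma_*$ be the maximum of $\gamma_++\gamma_-$ on $[0,\mu_0]$. Suppose that $\mu$ is farther than $C\sqrt{\gamma_*}$ from all ladder points, with $C$ large. The arctangent terms are then smaller than the distance of $\alpha_++\alpha_-$ from the integers. The number of eigenvalues up to $\mu$, including zero, is

$$1+\lfloor\chi/\pi\rfloor=2+\lfloor\alpha_+\rfloor+\lfloor\alpha_-\rfloor+\lfloor\alpha_++\alpha_-\rfloor ,$$

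which equals the number of ladder points up to $\mu$.

Hence *the ordered eigenvalues differ from the ordered points (31) by $O(\sqrt{\gamma_*})$, which is exponentially small.* Inversion of (20) gives them to all orders in $1/\sigma$. The two well ladders and the barrier ladder begin as

$$\lambda\tau=2k\sigma(1\pm h)-k^2-\frac{3k^2+(2c+1)k}{1\pm h}+O(1/\sigma),\tag{32}$$

$$\lambda\tau=k\sigma(1-h^2)-\frac{k^2(1+5h^2)+(c+\frac12)k(1+3h^2)}{1-h^2}+O(1/\sigma).\tag{33}$$

For $n=1$, $\mu$ is exponentially small and (30) reduces to $4\pi^2\nu\sim\delta_+/\nu_++\delta_-/\nu_-$. With (29) this gives

$$\lambda_1\tau\sim\frac{\sigma(1-h^2)}{\sqrt\pi\,\Gamma(c+1)}\sum_\pm(1\mp h)^cE_\pm^{\,c+1/2}e^{-E_\pm}.\tag{34}$$

For $c=0$ this is the known formula of Brown and Aharoni [1, 7], which provides a check on the constants in (29).

**Triplets.** At $\mu>0$, any two of the conditions (31) imply the third. Thus the ladders meet only three at a time.

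Fix integers $k_\pm\ge1$. The roots of $\alpha_\pm=k_\pm$ are continuous in $h$ and tend to $2k_\pm(1\pm h)$. They therefore coincide at some field

$$h=h_\sigma\to\frac{k_--k_+}{k_++k_-}.$$

At this field $\chi=2\pi(k_++k_-)$ at the common root. So this root is exactly the eigenvalue with index $n=2(k_++k_-)$.

For its two neighbours we put $e_\pm=\alpha_\pm-k_\pm$. These quantities are exponentially small and have the same sign. Equation (30) becomes

$$\pi(e_++e_-)=\sum_\pm\arctan(\gamma_\pm\cot\pi e_\pm).$$

Both arctangents have the same sign and their sum tends to zero, so each may be replaced by $\gamma_\pm/(\pi e_\pm)$. Since $e_\pm\sim(\mu-\mu_n)/(2(1\pm h))$, we obtain

$$\boxed{\ (\lambda_{n+1}-\lambda_n)\tau\sim(\lambda_n-\lambda_{n-1})\tau\sim\frac\sigma\pi\left\{\frac{1-h^2}{2}\big[(1+h)\delta_++(1-h)\delta_-\big]\right\}^{1/2}.\ }\tag{35}$$

Here $h=h_\sigma$, and $\delta_\pm$ is given by (29) with $\nu_\pm=k_\pm$.

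## 8. Results and discussion

At zero bias $Z_+=Z_-$, and (13) splits into $\operatorname{Im}Z=0$ for even modes and $\operatorname{Re}Z=0$ for odd ones. For $m=0$ these replace the two characteristic equations of [5]. The bias couples the two families, yet the same single function still determines the spectrum. In the ordinary potential, the rule (18) labels each root by its index at any barrier height. This addresses the missed roots reported in [5] for low barriers.

At zero bias all triplets with $k_+=k_-=k$ occur together. They consist of $\lambda_{4k-1},\lambda_{4k},\lambda_{4k+1}$, and (35) gives

$$(\lambda_{4k\pm1}-\lambda_{4k})\tau\sim\pm\frac{2^{k+1/2}\,\sigma^{2k+c/2+5/4}\,e^{-\sigma/2}}{\pi^{1/4}\sqrt{(2k-1)!\,k!\,\Gamma(k+c+1)}} .\tag{36}$$

For $c=0$, the eigenvalues $\lambda_3$ and $\lambda_5$ calculated in [5] are thus the outer members of one triplet. Its centre is $\lambda_4\tau=2\sigma-5+O(1/\sigma)$, and its half-width is asymptotic to $2^{3/2}\pi^{-1/4}\sigma^{13/4}e^{-\sigma/2}$. The large power of $\sigma$ explains why they look unrelated at moderate barriers.

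The symmetric triplets have precedents. Similar ones are known for the Coffey-Evans potential [20], and avoided crossings for the confluent Heun's equation are treated in [21]. Formula (35) shows that triplets recur near every rational $h$ in $(-1,1)$, and gives their width. The reason is that the residues of each $s_l$ sum to zero, which ties the barrier ladder to the two well ladders in every order of $1/\sigma$.

The approach has limitations. The potential must be axially symmetric. The gyromagnetic term, which affects only the modes with $m\ne0$, is not included. Outside the cases covered by (18), finitely many exceptional roots may have to be examined with (15). The splittings are calculated to leading order only. We have made no numerical calculations and do not claim that (7) or (26) is faster to evaluate than the continued fractions of CKD.

In conclusion, the exact solution of SE in the Maier-Saupe potential extends to arbitrary bias and to the full angular dependence of the distribution function. Below the critical bias, its characteristic equation is determined at any barrier height by one explicit perturbation series.
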